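\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\s}{\mathfrak s}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\pd}{\partial}
\newcommand{\Res}{\operatorname{Res}}

\title{Monster potentials, Gaudin opers and bundles on the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

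\begin{document}
\begin{abstract}
We prove the conjecture of Masoero, Mukhin and Raimondo that the Schr\"odinger operators of the affine $\mathfrak{sl}_2$ Gaudin model have the same $Q$-functions as the operators with monster potential. The two kinds of operators turn out to be related by a gauge transformation which is rational in two variables. They are normal forms of one connection on a bundle over the projective plane, taken with respect to two pencils of lines. A third pencil gives the monster potentials with the dual coupling constant. We construct this threefold correspondence for every simple Lie algebra and all values of the momentum.
\end{abstract}
\maketitle

\section{Introduction}

It is a strong restriction on a Schr\"odinger operator $\pd^2-u(x)-\la P(x)$ to have trivial monodromy at the poles of $u$ for all $\la$. For $P=1$, the rational $u$ with this property were found in \cite{DG86} when $u$ vanishes at infinity, and in \cite{O99} when $u$ grows quadratically. Grigorev and Mukhin \cite{GM26} call such operators $\la$-monodromy free. For every polynomial $P$ they show that the Fuchsian ones come from critical points of $\widehat{\mathfrak{sl}}_2$ master functions.

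One motivation for \cite{GM26} is the quantum KdV model, to which two different families of $\la$-monodromy free operators are attached. The first consists of the operators with monster potential of Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ03},
\begin{equation}\label{eq:BLZ}
\pd_{\bar x}^2-\frac{\bar l(\bar l+1)}{\bar x^2}-\frac1{\bar x}-\sum_{i=1}^{d}\Big(\frac2{(\bar x-z_i)^2}+\frac{\bar k-2}{\bar x(\bar x-z_i)}\Big)+\bar\la\bar x^{\bar k-2}.
\end{equation}
The second comes from the Bethe ansatz for the affine Gaudin model \cite{FF11, GLVW22, MMR25},
\begin{equation}\label{eq:Gaudin}
\pd_x^2-\frac{l(l+1)}{x^2}-\sum_{i=1}^{d_0}\Big(\frac2{(x-s_i)^2}+\frac{k+s_i/(s_i-1)}{x(x-s_i)}\Big)-\la x^k(x-1).
\end{equation}
In both cases the poles are distinct and non-zero, and the monodromy around them is trivial for every value of the spectral parameter. The connection coefficients between zero and infinity are called $Q$-functions.

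Masoero, Mukhin and Raimondo \cite{MMR25} attach an integer $r$ to each operator \eqref{eq:Gaudin}. They conjecture that for $k>-2$ and each $r$ there is a bijection between the two families which preserves the $Q$-functions, where
\begin{equation}\label{eq:par}
d_0=d+r^2,\qquad \bar k=\frac{k+2}{k+3},\qquad \bar l+\frac12=\frac{l+\frac12-(k+2)r}{k+3}.
\end{equation}
They verify this for $d=0$ and support the general case by asymptotic computations. For $d>0$ they expected no simple relation between the operators and no algebraic relation between their poles.

\medskip

In this paper we prove the conjecture. If poles are allowed to merge, as they are in \cite{GM26}, it holds whenever $2l+1\notin\Z+k\Z$, see Theorem \ref{thm:Q}. For generic $k,l$ no merging takes place, so the conjecture holds as stated, see Theorem \ref{thm:generic}. For special $l$ poles can merge in one family and not in the other, see Example \ref{ex:merge}. For $r\neq0$ the $Q$-functions agree up to constant factors which do not depend on the operator.

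The proof starts from treating $X=\la x^{k+3}$ and $Y=\la x^{k+2}$ as independent variables. Then $x\pd_x$ becomes a linear vector field $\xi$ on the plane, and both families take the form
$$
\xi^2-(X-Y)-U.
$$
Here $U$ is a rational function of $X$ for \eqref{eq:BLZ}, and of $X/Y$ for \eqref{eq:Gaudin}. We show that a $\la$-monodromy free operator defines a bundle on $\PP^2$ with a connection along $\xi$. Conversely, trivializing this bundle along the lines of a pencil gives an operator whose poles come from the jumping lines in the pencil. The field $\xi$ preserves three pencils, $X=\mathrm{const}$, $X/Y=\mathrm{const}$ and $Y=\mathrm{const}$. They give \eqref{eq:BLZ}, \eqref{eq:Gaudin}, and \eqref{eq:BLZ} with $\bar k$ replaced by $1/\bar k$. The three operators differ by gauge transformations rational in $X,Y$, and the coefficients of each are rational expressions in the coefficients of any other. The study of bundles on $\PP^2$ through their restrictions to pencils of lines goes back to \cite{B77, A84, D84}.

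\medskip

We carry out the construction for an arbitrary simple Lie algebra and with no genericity assumptions, see Theorem \ref{thm:main}. In the simply laced case it identifies the quantum KdV opers of \cite{FF11, MR20} with affine Gaudin opers, an extension anticipated in \cite{MMR25}. It also realizes on opers the duality $\bar k\to1/\bar k$ which is predicted by the duality of $W$-algebras, cf.\ \cite{FH18}. We do not consider twisted affine algebras, and we prove that the poles are generically distinct only for $\mathfrak{sl}_2$.

\medskip

Section \ref{sec:op} introduces operators of three types. In Section \ref{sec:bundles} we pass from operators to bundles and back, and in Section \ref{sec:equiv} we deduce the main theorem. Section \ref{sec:Q} compares the $Q$-functions. Section \ref{sec:gen} treats generic parameters.

\section{Differential operators}\label{sec:op}
In this section we define the operators and prove two lemmas on their behavior at infinity.

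\subsection{Notation}
Let $G$ be a simply connected simple complex group with Lie algebra $\g$, center $Z$ and Borel subgroup $B=HN$. Fix a faithful representation $G\subset SL(\mathsf V)$. Let $e_i,f_i$, $i=1,\dots,n$, be Chevalley generators, and $f=\sum f_i$. Let $\theta=\sum a_i\alpha_i$ be the highest root and $\theta^\vee=\sum a_i^\vee\alpha_i^\vee$. Set $a_0=a_0^\vee=1$ and $h=\sum_{i\geq0}a_i$. Normalize the invariant form and root vectors by $(\theta,\theta)=2$ and $(e_\theta,f_\theta)=1$. Then $a_i^\vee(e_i,f_i)=a_i$.

Non-zero minuscule coweights do not lie in the coroot lattice. Thus for $\nu$ in this lattice
\begin{equation}\label{eq:small}
\langle\alpha_i,\nu\rangle\geq0\ \ (i=1,\dots,n),\quad \langle\theta,\nu\rangle\leq1\qquad\Longrightarrow\qquad\nu=0.
\end{equation}

Let $\s\subset\mathfrak n$ be a complement to $[f,\mathfrak n]$ in $\bb$, graded by height and defined over $\Q$. By Kostant's theorem, distinct elements of $f+\s$ are not conjugate. We use the lemma of Drinfeld and Sokolov \cite{DS85}: for a commutative $\C$-algebra $R$ with a derivation $\xi$, every operator in $\xi+f+\bb(R)$ is brought to $\xi+f+\s(R)$ by a unique element of $N(R)$. Note that $N$ fixes $e_\theta$.

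\subsection{Operators of three types}
Fix complex numbers $\e_1,\e_2$ such that $\e_1$, $\e_2$ and $\e_3=\e_1-\e_2$ are non-zero. Set
$$
\xi=\e_1X\pd_X+\e_2Y\pd_Y,\qquad x=X/Y,\qquad P=X-Y,\qquad\La=f+Pe_\theta.
$$
We regard $X,Y$ as affine coordinates on $\PP^2$. The coordinate lines are $X=0$, $Y=0$ and the line at infinity $\ell$. The field $\xi$ is tangent to them.

Let $t$ be one of $X,Y,x$. Then $\xi t=\e_tt$, where $\e_t$ is $\e_1,\e_2,\e_3$ respectively. The level sets of $t$ form a pencil of lines through a vertex $o_t$ of the coordinate triangle. The lines $t=0,\infty$ are coordinate lines. We call the lines $t=s$, $s\in\C^\times$, transversal.

\begin{defi}
An operator of type $t$ is a connection
$$
\nabla=\xi+\La+U(t),\qquad U\in\s(\C(t)),
$$
with $U$ regular at $t=0,\infty$. Restrict it to the orbits of $\xi$, which for $t=X,Y,x$ are $Y=\la t^{\e_2/\e_1}$, $X=\la t^{\e_1/\e_2}$, $Y=\la t^{\e_2/\e_3}$ respectively. We call $\nabla$ $\la$-monodromy free if for all $\la\in\C$ and $s\in\C^\times$ the resulting equation in $t$ has a $G$-valued solution meromorphic near $s$.
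\end{defi}

In that case the singularities in $\C^\times$ are regular. By the Fuchs criterion for opers \cite{BD05}, the function $q=(f,U)$ has at most double poles. Let $k_s=1$ if $t=x$ and $s=1$, and $k_s=0$ otherwise. Define the multiplicities $d_s$ and the degree by
\begin{equation}\label{eq:deg}
q=(h+k_s)\,d_s\,\frac{\e_t^2s^2}{(t-s)^2}+O\Big(\frac1{t-s}\Big),\qquad\deg\nabla=\sum_{s\in\C^\times}d_s.
\end{equation}

We call an operator of type $x$ neutral if some $\gamma\in G(\C(x))$, regular at $0$ and $\infty$, takes $\xi+f+U$ to $\xi+C$ with a constant $C\in\g$. For $\mathfrak{sl}_2$ this will be the condition $r=0$.

\begin{defi}
Two operators, of any types, are equivalent if $\nabla_2=g\nabla_1g^{-1}$, where $g\in G(\C(X,Y))$ has poles only on transversal lines of the three pencils and $g|_\ell$ takes values in $N$.
\end{defi}

\subsection{Connections near infinity}
Let $D$ be either $\ell$ or the exceptional curve of the blow-up of $o_t$, $t\in\{X,Y\}$. The completion of $\C(X,Y)$ along $D$ is $\hat F=\C(D)((P^{-1}))$, where $\C(D)$ is $\C(x)$ or $\C(t)$ respectively. Put $\phi=(\xi P/P)|_D$. Thus $\phi=(\e_1x-\e_2)/(x-1)$ on $\ell$, while $\phi=\e_2$ for $t=X$ and $\phi=\e_1$ for $t=Y$.

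Grade $\g(\hat F)$ by $\deg e_i=1$, $\deg f_i=-1$, $\deg P=-h$. Set $f_0=Pe_\theta$ and $e_0=P^{-1}f_\theta$, so that $\La=\sum_{i\geq0}f_i$. Let $I$ be the Iwahori group of those $g$ which are regular along $D$ with $g|_D\in B$. Its Lie algebra is $\g_{\geq0}$.

A connection $\xi+A$ is called standard along $D$ if $A\in\sum_{i\geq0}\eta_if_i+\g_{\geq0}$ with all $\eta_i\in\C(D)^\times$. Gauge transformations from $I$ preserve this property. They multiply $\eta_0$ by the character $\theta$ and the other $\eta_i$ by the characters $-\alpha_i$.

\begin{lemma}\label{lem:rigid}
If $g\in G(\hat F)$ takes a standard connection to a standard one, then $g\in I$.
\end{lemma}
\begin{proof}
By the Bruhat decomposition we may assume that $g\in G(\C[P^{\pm1}])$ represents an element $w$ of the affine Weyl group. Then $\xi(g)g^{-1}$ takes values in $\mathfrak h$, and $\mathrm{Ad}_g$ permutes the affine root spaces. Hence the degree $m_i$ of $\mathrm{Ad}_gf_i$ is at least $-1$ for $i=0,\dots,n$. Since $w$ fixes the null root, $\sum a_im_i=-h=-\sum a_i$. So all $m_i=-1$, and $w$ permutes the simple affine roots. As $G$ is simply connected, $w=1$.
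\end{proof}

For a connection in $\xi+\La+A_1+\g_{\geq2}$ with $\deg A_1=1$, set $q=(\La,A_1)\in\C(D)$. For an operator this is $(f,U)|_D$. The next lemma is a case of a computation from \cite{LVY19}.

\begin{lemma}\label{lem:q}
Let two such connections satisfy $\nabla_2=g\nabla_1g^{-1}$, where $g\in I$ and $g|_D\in N$. Then $q_2-q_1=\phi b-h\,\xi b$ for some $b\in\C(D)$ which is regular wherever $g|_D$ is.
\end{lemma}
\begin{proof}
Write $g=\exp(\gamma_1+\gamma_2+\dots)$ with $\deg\gamma_j=j$. In degree zero we get $[\gamma_1,\La]=0$, so $\gamma_1=b\sum_{i\geq0}a_i^\vee e_i$. The coefficient of $e_1$ is read off from $g|_D$. In degree one, $A_1$ changes by $[\gamma_2,\La]-\xi\gamma_1$. Pair this with $\La$ and use $\xi e_0=-\phi e_0+\dots$.
\end{proof}

\section{Bundles on the projective plane}\label{sec:bundles}
In this section we attach a bundle to a $\la$-monodromy free operator, and three operators to the bundle.

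\subsection{From operators to bundles}
\begin{defi}
A plane oper consists of a $G$-bundle $\F$ on $\PP^2$, a reduction $\F_B$ of $\F|_\ell$ to $B$, and a connection $\nabla$ on $\F$ along $\xi$ which is regular on $\C^2$. We require that $\nabla\in\xi+\La+\g_{\geq0}$ along $\ell$ in some trivialization at the generic point of $\ell$ compatible with $\F_B$.
\end{defi}

\begin{prop}\label{prop:tobundle}
Every $\la$-monodromy free operator of type $t$ is the connection of a plane oper, written in a rational trivialization which is compatible with $\F_B$ and is singular only on transversal lines $t=s$.
\end{prop}
\begin{proof}
Let $s$ be a pole of $U$ and $y=t-s$. Absorb the value of the fractional power of $s$ into $\la$. Then $\la$ is a first integral of $\xi$ near the line $t=s$, and the completion of $\C(X,Y)$ along this line is $\C(\la)((y))$.

The equation has coefficients in $K[\la]((y))$ for a finitely generated field $K\subset\C$. Choose $\la_0\in\C$ transcendental over $K$. For $\la=\la_0$ the solutions in $\mathsf V((y))$ form a space of dimension $\dim\mathsf V$. It is stable under $\mathrm{Aut}(\C/K(\la_0))$, so its reduced echelon basis has coefficients in $K(\la_0)\cong K(\la)$. This gives a fundamental matrix over $\C(\la)((y))$. Approximating it closely enough, we find a matrix $g_s$ over $\C(X,Y)$ such that $g_s^{-1}\nabla g_s$ is regular along $t=s$.

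Consider the sheaf $\mathcal V$ of those $v\in\mathsf V\otimes\C(X,Y)$ for which $g_s^{-1}v$ is regular along the line $t=s$ for each pole $s$, and $v$ is regular along all other curves. It is coherent and reflexive, hence locally free, since $\PP^2$ is a smooth surface. The connection $\nabla$ is regular on $\mathcal V|_{\C^2}$, because it is regular in codimension one.

Away from the lines $t=s$ and finitely many points, $\mathcal V$ has a $G$-structure. This is a horizontal section of a bundle with the affine fiber $GL(\mathsf V)/G$. Since $\xi$ is transversal to the lines, parallel transport extends the section across their generic points. It then extends across the remaining points because the fiber is affine. This defines $\F$. The obvious reduction to $B$ at the generic point of $\ell$ extends to $\ell$ because $G/B$ is projective.
\end{proof}

\subsection{The coordinate lines}
\begin{lemma}\label{lem:lines}
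For every plane oper, $\F$ is trivial on the three coordinate lines. Moreover, $\F_B$ has a global section $\sigma$ such that in every local holomorphic trivialization of $\F$ extending $\sigma$
\begin{equation}\label{eq:star}
\nabla=\xi+\La+A',\qquad A'\text{ is holomorphic},\qquad A'|_\ell\in\bb.
\end{equation}
\end{lemma}
\begin{proof}
In a local trivialization compatible with $\F_B$, the connection is standard along $\ell$ and has no other poles. Let $\mathcal L_\alpha$ be the line bundle on $\ell$ associated with $\F_B$ and a character $\alpha$. The coefficient of $f_i$, $i\geq1$, and the polar part of the coefficient of $e_\theta$ give non-zero holomorphic sections of $\mathcal L_{-\alpha_i}$ and $\mathcal L_\theta(1)$. We have $\deg\mathcal L_\alpha=-\langle\alpha,\nu\rangle$ for some $\nu$ in the coroot lattice, and $\nu=0$ by \eqref{eq:small}. As $H^1(\ell,\mathcal O)=0$, the bundle $\F_B$ is trivial.

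For a global section $\sigma$ of $\F_B$ the functions $\eta_1,\dots,\eta_n$ are non-zero constants. Rescale $\sigma$ to make them equal to $1$. Then $\sigma$ differs from the trivialization in the definition by an element of $ZN$. So $\eta_0=1$ as well, and \eqref{eq:star} follows.

Now restrict to the line $X=0$. By \eqref{eq:star}, near $Y=\infty$ the connection is
$$\e_2Y\pd_Y+f-Ye_\theta+A',\qquad A'(\infty)\in\bb.$$
In any trivialization over the affine part of the line its matrix is a polynomial in $Y$. By the Birkhoff decomposition, the transition function can be taken in $Y^{-\nu}I$, where $I$ is the Iwahori group at $Y=\infty$ and $\nu$ is in the coroot lattice. In the affine trivialization the coefficients of $f_i$ and $e_\theta$ then have degrees exactly $\langle\alpha_i,\nu\rangle$ and $1-\langle\theta,\nu\rangle$. These degrees are non-negative, so $\nu=0$ by \eqref{eq:small}. The line $Y=0$ is treated in the same way.
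\end{proof}

\subsection{From bundles to operators}
Fix a plane oper and a type $t$. The blow-up of $o_t$ is a $\PP^1$-bundle over the $t$-line, and $\xi$ lifts to it. Let $\Omega$ be the set of $t$ for which $\F$ is trivial on the fiber. It is Zariski open, and it contains $0$ and $\infty$ by Lemma \ref{lem:lines}. Over $\Omega$ the bundle $\F$ is pulled back from the base.

Let $\Sigma$ be the preimage of $\ell$ in the blow-up. It is a reduced divisor. For $t=x$ it is a section. For $t=X,Y$ it is the union of a section, namely the exceptional curve, and the fiber over $\infty$. The pullback of $\sigma$ trivializes $\F$ on $\Sigma$. Its restriction to the section extends uniquely to a trivialization $\sigma_t$ over $t^{-1}(\Omega)$. Two trivializations on a fiber differ by a constant, so $\sigma_t=\sigma$ on all of $\Sigma\cap t^{-1}(\Omega)$.

\begin{prop}\label{prop:toop}
There is an element $n_t\in N(\mathcal O(\Omega))$ which takes $\nabla$, written in the trivialization $\sigma_t$, to a $\la$-monodromy free operator $\nabla_t$ of type $t$. The operator $\nabla_x$ is neutral. The three operators have the same value $U(0)$.
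\end{prop}
\begin{proof}
Let $\tau$ be a local equation of $\Sigma$. Near $\Sigma$, the trivialization $\sigma_t$ differs from the pullback of a trivialization as in \eqref{eq:star} by $\exp(\tau\gamma)$ with $\gamma$ holomorphic. The functions $\tau P$ and $\xi\tau/\tau$ are holomorphic, and $[\g,e_\theta]\subset\bb$. Therefore \eqref{eq:star} also holds in $\sigma_t$, with $\Sigma$ in place of $\ell$.

Thus $A'$ is regular on the whole of $t^{-1}(\Omega)$. So it is a function of $t$ alone, and it takes values in $\bb$. The Drinfeld--Sokolov lemma gives $n_t$.

An orbit of $\xi$ meets a fiber $t=s\in\C^\times$ transversally, at a point where the connection on $\F$ is regular. The trivialization $\sigma_t$ and the element $n_t$ have poles only along fibers, so they are meromorphic on the orbit. Hence $\nabla_t$ is $\la$-monodromy free.

At the origin $\xi$ vanishes and $\nabla$ acts on the fiber of $\F$ by an element $C\in\g$. On the exceptional curve over the origin, $P=0$ and the bundle is constant with connection $\xi+C$. So $\nabla_x$ is neutral. For each type $f+U(0)$ is conjugate to $C$, which gives the last claim.
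\end{proof}

\section{Equivalence of $\la$-monodromy free operators}\label{sec:equiv}
In this section we show that the operators $\nabla_X,\nabla_Y,\nabla_x$ determine each other and have the same degree.

\subsection{Uniqueness and degree}
\begin{lemma}\label{lem:unique}
Let $\nabla_1,\nabla_2$ be equivalent operators of the same type $t$. If $t=x$, assume that both are neutral. Then $\nabla_1=\nabla_2$.
\end{lemma}
\begin{proof}
The gauge transformation $g$ satisfies a linear differential equation along $\xi$. So it has no pole on a transversal line along which both operators are regular. Its poles therefore lie on lines $t=s$. By the Drinfeld--Sokolov lemma it suffices to show that $g\in ZN(\C(t))$.

Let $t=X$. Then $g$ is a polynomial in $Y$ over $\C(X)$. Both operators are standard along the exceptional curve $Y=\infty$ over $o_X$. By Lemma \ref{lem:rigid}, $g$ does not depend on $Y$ and lies in $B$. It preserves $f$ modulo $\bb$, so it lies in $ZN$. The case $t=Y$ is similar.

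Let $t=x$. Then $g$ is a Laurent polynomial in $Y$ over $\C(x)$, regular along $\ell$. Let $\gamma_i,C_i$ be as in the definition of a neutral operator. Write $\gamma_2g\gamma_1^{-1}=\sum_{j=0}^mg_j(x)Y^{-j}$ in $\mathrm{End}\,\mathsf V$. The terms with $Y^{-m}$ in the intertwining relation give
$$
\e_3xg_m'-m\e_2g_m+C_2g_m-g_mC_1=0.
$$
So $g_m$ has no poles in $\C^\times$. Regularity along $X=0$ shows that $g_m$ is regular at $0$. Since $Y^{-m}=x^mX^{-m}$, regularity along $Y=0$ shows that $x^mg_m$ is regular at $\infty$. Hence $g_m=0$ if $m>0$. Thus $g=g|_\ell\in N(\C(x))$.
\end{proof}

\begin{lemma}\label{lem:deg}
For every plane oper, $\deg\nabla_X=\deg\nabla_Y=\deg\nabla_x$.
\end{lemma}
\begin{proof}
Suppose that $q=(f,U)$ of an operator $\nabla_t$ satisfies $q-q^*=\phi b-h\,\xi b$, where $q^*$ is a constant and $b\in\C(t)$ is regular at $0,\infty$. Comparing poles with \eqref{eq:deg}, we find $b=b(0)+\e_t\sum_sd_s\,t/(t-s)$. Evaluation at $0$ and $\infty$ gives
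\begin{equation}\label{eq:res}
\e_t\deg\nabla_t=\frac{q(\infty)-q^*}{\phi(\infty)}-\frac{q(0)-q^*}{\phi(0)}.
\end{equation}

First let $D$ be the exceptional curve over $o_X$. Take a trivialization near $o_X$ as in \eqref{eq:star}, and change it by a constant element of $N$ so that $A'(o_X)\in\mathfrak n$. Then $A'\in\g_{\geq1}$ along $D$. The coefficients of $e_0,\dots,e_n$ in $A'$ are holomorphic functions near $o_X$, so they are constant on $D$. Apply Lemma \ref{lem:q} to this connection and $\nabla_X$. Up to a constant factor $g|_D$ is $n_X$, so \eqref{eq:res} holds with $\phi=\e_2$. We obtain
$$q_X(\infty)-q_X(0)=\e_1\e_2\deg\nabla_X.$$

Next let $D=\ell$, and apply Lemma \ref{lem:q} to $\nabla_X$ and $\nabla_x$. Here $g|_\ell=n_x(x)n_X(\infty)^{-1}$ and $q^*=q_X(\infty)$. We have $\phi(0)=\e_2$ and $\phi(\infty)=\e_1$. Since $\nabla_x$ is neutral, $q_x(\infty)=q_x(0)=q_X(0)$. So \eqref{eq:res} gives
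$$q_X(\infty)-q_X(0)=\e_1\e_2\deg\nabla_x.$$
The same argument applies to $\nabla_Y$.
\end{proof}

\subsection{The correspondence}
\begin{theorem}\label{thm:main}
Let $G$ be a simply connected simple group and let $\e_1\e_2(\e_1-\e_2)\neq0$. Every $\la$-monodromy free operator is equivalent to exactly one operator of type $X$, exactly one operator of type $Y$, and exactly one neutral operator of type $x$. These three operators are $\la$-monodromy free, and they have the same value $U(0)$ and the same degree.

In particular, equivalence gives bijections between the three families.
\end{theorem}
\begin{proof}
Apply Propositions \ref{prop:tobundle} and \ref{prop:toop}. The original operator and $\nabla_t$ express one connection in two rational trivializations, which are singular only on transversal lines. On $\ell$ they differ by an element of $ZN$, and the constant central factor can be dropped. So the operators are equivalent. The remaining claims are Lemmas \ref{lem:unique} and \ref{lem:deg}.
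\end{proof}

\begin{cor}
The coefficients of each of the three operators lie in the field generated over $\Q$ by $\e_1,\e_2$ and the coefficients of any other.
\end{cor}
\begin{proof}
Automorphisms of $\C$ fixing this field preserve equivalence and neutrality. Use Lemma \ref{lem:unique}.
\end{proof}

\begin{prop}\label{prop:ends}
The transformation $g$ which takes $\nabla_X$ to $\nabla_x$ is holomorphic in $(x,Y)$ near $(0,0)$ and equals $1$ for $x=0$. It is holomorphic in $(x^{-1},X^{-1})$ near $(0,0)$ and lies in $N$ for $X^{-1}=0$.
\end{prop}
\begin{proof}
The lines through each of the two points, in both pencils, are coordinate lines. So $g$ is holomorphic there, and we already know that $g|_\ell\in N$. On the line $X=0$ the trivializations $\sigma_X$ and $\sigma_x$ coincide, as both equal $\sigma$ at $o_X$. By the uniqueness in the Drinfeld--Sokolov lemma, $n_X(0)=n_x(0)$.
\end{proof}

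Let $\e_1>\e_2>0$. By Proposition \ref{prop:ends}, along an orbit with $\la\neq0$ we have $g\to1$ as $x\to0$, and $X^{-\rho^\vee/h}gX^{\rho^\vee/h}\to1$ as $x\to\infty$. In the latter gauge both operators have the leading term $X^{1/h}(f+e_\theta)$. Thus $g$ preserves the normalizations at zero and infinity by which the $Q$-functions of \cite{MR20} are defined. We give the details for $\mathfrak{sl}_2$ in the next section.

\begin{example}\rm
Let $G=SL_2$, and write $U$ for $q$. The second component of a solution satisfies $\xi^2\psi=(P+U)\psi$. Put $s=\e_2/\e_1$ and $z=\frac{\e_2}{\e_3}(p^2-\e_3^2/4)$, and assume $z\neq0$. The potentials
$$
U_X=p^2+\frac{2\e_1^2zX}{(X-z)^2}+\frac{\e_1\e_2X}{X-z},\qquad U_x=p^2+\frac{2\e_3^2sx}{(x-s)^2}
$$
give equivalent operators of degree one. The gauge transformation is
$$
\psi\mapsto\psi+\frac{\e_2X}{(X-z)(X-sY)}\Big(\xi+\frac{\e_1X}{X-z}-\frac{\e_3}2\Big)\psi.
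$$
\end{example}

\section{$Q$-functions}\label{sec:Q}
In this section $G=SL_2$, $k>-2$, $\e_1=k+3$ and $\e_2=k+2$. We compare the $Q$-functions of \eqref{eq:BLZ} and \eqref{eq:Gaudin}.

\subsection{The two families}
On the orbit $X=\la x^{k+3}$, $Y=\la x^{k+2}$ we have $\xi=\vt:=x\pd_x$. After conjugation by $x^{1/2}$, the operator \eqref{eq:Gaudin} becomes an operator of type $x$ and degree $d_0$ with $U(0)=(l+\frac12)^2$. Similarly, put $X=\e_1^2\bar x$ and $\bar\la=(\la/\e_1^2)^{1/\e_1}$. Then \eqref{eq:BLZ} becomes an operator of type $X$ and degree $d$ with $U(0)=\e_1^2(\bar l+\frac12)^2$.

We recall \cite[Proposition 3.3]{GM26}, whose proof is local. Let $\pd^2-u-\la\Pi$ have a regular singularity at $s$ with monodromy $\pm1$ for all $\la$, and let $\Pi(s)\neq0$. Then for some $m_s\in\Z_{\geq0}$
\begin{equation}\label{eq:GM}
u=m_s(m_s+1)\Big(\frac1{(x-s)^2}+\frac{\Pi'(s)}{2\Pi(s)(x-s)}\Big)+O(1).
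\end{equation}
So $d_s=m_s(m_s+1)/2$ at such points. It follows that \eqref{eq:BLZ} and \eqref{eq:Gaudin} are exactly the $\la$-monodromy free operators with $d_s=1$ at all poles and, for type $x$, with no pole at $x=1$.

From now on assume
\begin{equation}\label{eq:NR}
2p\notin\Z+k\Z.
\end{equation}
Let $\M(p,d)$ be the set of $\la$-monodromy free operators of type $X$ and degree $d$ with $U(0)=p^2$. For $r\in\frac12\Z$ put $p_0=p+r\e_2$. Let $\G(p,r,d)$ be the set of operators $\vt^2-U(x)-P$ of type $x$ such that
\begin{itemize}
\item $U$ has at most double poles, and the degree is $d+r^2$;
\item for all $\la$ the monodromy is $(-1)^{2r}$ at $x=1$ and trivial elsewhere in $\C^\times$;
\item $\vt^2-U$ has a solution $\psi=x^{p_0}\prod_s(x-s)^{\mu_s}$ with $\sum\mu_s=r$.
\end{itemize}
By \eqref{eq:NR} the monodromy at $0$ for $\la=0$ has distinct eigenvalues. So there is a second solution of this form, with $-p_0$ and $-r$ in place of $p_0$ and $r$. Hence $\G(p,r,d)=\G(-p,-r,d)$. The fundamental matrix of these two solutions shows that $\G(p,0,d)$ is the set of neutral $\la$-monodromy free operators of degree $d$ with $U(0)=p^2$.

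Let $2l+1\notin\Z+k\Z$ and $p_0=l+\frac12$. Then each operator \eqref{eq:Gaudin} lies in $\G(p,r,d_0-r^2)$ for a unique integer $r$. This is the integer of \cite{MMR25}, and $p=\e_1(\bar l+\frac12)$ is the relation \eqref{eq:par}.

Each operator above has unique solutions $\chi_\pm=Y^{\pm p_0/\e_2}F_\pm(x,Y)$, where $F_\pm$ are power series with constant term $1$, and $p_0=p$ for $\M(p,d)$. Indeed, the denominators $(i+j\e_2)(i+j\e_2\pm2p_0)$ in the recursion are non-zero and tend to infinity, so the series exist and converge.

Fix a function $S$ with $\xi S=\sqrt P$, the same for all operators. For $\la>0$ there is a unique solution $\Psi\sim P^{-1/4}e^{-S}$ as $x\to+\infty$, and $\xi\Psi\sim-\sqrt P\,\Psi$. Continue it to small $x$ slightly above the real axis. Put $\mu=\la^{1/\e_1}$ and define $Q_\pm$ by
$$
\Psi=\mu^{-p/\e_2}Q_-(\mu)\,\chi_++\mu^{p/\e_2}Q_+(\mu)\,\chi_-.
$$
If $k$ is not an odd integer, the standard choice of $S$ is the termwise integral of the expansion of $\sqrt P$ in powers of $Y/X$. With this choice $Q_\pm$ are the $Q$-functions of \cite{BLZ03} and \cite{MMR25}, up to constant factors and a rescaling of $\mu$. (Our $\la$ is $\la^2$ in \cite{MMR25}.)

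\subsection{Darboux transformations}
Let $\Pi$ be $x^\kappa(x-1)$ or $x^\kappa$. Put $\phi=\vt\Pi/\Pi$, and let $k_s$ be the order of $\Pi$ at $s\in\C^\times$. Let $\psi=x^{p_0}\prod(x-s)^{\mu_s}$ solve $(\vt^2-U)\psi=0$, and put $a=\vt\psi/\psi$. Then $U=a^2+\vt a$. As in \cite{GM26}, the Darboux transformation with respect to $\psi$ is
$$
\tilde U=\tilde a^2+\vt\tilde a,\qquad\tilde a=-a-\phi/2.
$$
For $\la\neq0$ the operator $\Pi^{-1/2}(\vt-a)$ maps the kernel of $\vt^2-U-\la\Pi$ bijectively onto that of $\vt^2-\tilde U-\la\Pi$. So the monodromy at $s$ is multiplied by $(-1)^{k_s}$, and by continuity this also holds for $\la=0$. The inverse is the Darboux transformation with respect to $\Pi^{-1/2}/\psi$. Since $(2+k_s)d_s=\mu_s(\mu_s-1)$, we have
\begin{equation}\label{eq:dd}
\tilde d_s=d_s+\mu_s+k_s/4.
\end{equation}

\begin{lemma}\label{lem:sector}
The Darboux transformation with respect to the solution $\psi$ in the definition of $\G(p,r,d)$ is a bijection $\G(p,r,d)\to\G(p,r+\frac12,d)$. It multiplies $Q_\pm$ by non-zero constants depending only on $k,p,r$.
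\end{lemma}
\begin{proof}
Here $\kappa=\e_2$. The function $\Pi^{-1/2}/\psi$ has the form required in the definition of $\G(-p,-r-\frac12,d)$. By \eqref{eq:dd} the degree increases by $r+\frac14=(r+\frac12)^2-r^2$. The inverse transformation is the same map for $(-p,-r-\frac12)$. This proves the first claim.

The operator $\mathcal D=P^{-1/2}(\xi-a)$ takes $\Psi$ to $-\tilde\Psi$. It takes $\chi_-$ to $Y^{-p_0/\e_2-1/2}$ times a power series, hence to a multiple of $\tilde\chi_-$. Since $x^{p_0}F_+(x,0)$ is proportional to $\psi$, it takes $\chi_+$ to $Y^{p_0/\e_2+1/2}$ times a power series, hence to a multiple of $\tilde\chi_+$. The factors are non-zero because $\mathcal D$ is injective. They can be computed at $x=0$, where everything depends only on $p_0$ and $\e_2$.
\end{proof}

\subsection{Coincidence of $Q$-functions}
\begin{theorem}\label{thm:Q}
Let $k>-2$, $2p\notin\Z+k\Z$ and $r\in\Z$. There is a bijection $\M(p,d)\to\G(p,r,d)$ which multiplies $Q_\pm$ by non-zero constants depending only on $k,p,r$. For $r=0$ both constants are $1$.
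\end{theorem}
\begin{proof}
By Lemma \ref{lem:sector} we may assume $r=0$. The bijection is that of Theorem \ref{thm:main}. It acts on solutions by $\psi\mapsto g_{22}\psi-g_{21}\xi\psi$. We use Proposition \ref{prop:ends}. Near the origin $g_{22},g_{21}$ are power series in $x,Y$ with constant terms $1,0$, so $\chi_\pm$ go to $\chi_\pm$. As $x\to\infty$ we have $g_{22}=1+O(X^{-1})$ and $g_{21}=O(X^{-1})$, while $\xi\Psi/\Psi=O(X^{1/2})$. So $\Psi$ goes to $\Psi$.
\end{proof}

With the standard choice of $S$, the $Q$-functions of monster potentials are entire in $\mu$. Hence so are those of \eqref{eq:Gaudin}, as was also conjectured in \cite{MMR25}.

\begin{example}\label{ex:merge}\rm
The Frobenius method shows that $U=p^2+6x/(x-1)^2$ is $\la$-monodromy free if $p^2=1+\frac32(k+2)(k+3)$. Under \eqref{eq:NR} it lies in $\G(p,0,2)$, and it is not of the form \eqref{eq:Gaudin}. Its partner in $\M(p,2)$ is of the form \eqref{eq:BLZ}, because non-zero multiplicities there are $1,3,6,\dots$.
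\end{example}

\section{Generic parameters}\label{sec:gen}
In this section we show that for generic $k,l$ all operators in Theorem \ref{thm:Q} have the form \eqref{eq:BLZ} or \eqref{eq:Gaudin}. One of the steps uses the large momentum limit, which was studied for monster potentials in \cite{CM21}.

We consider three kinds of $\la$-monodromy free operators, with $U$ regular at $0,\infty$ and $U(0)=p_0^2$:
\begin{itemize}
\item[(G)] $\vt^2-U-\la\Pi$ in $\G(p,r,d)$, where $\Pi=x^\kappa(x-1)$ and $\kappa=k+2$;
\item[(M)] $\vt^2-x-U-\la\Pi$, where $\Pi=x^\kappa$ and $\kappa=\bar k$;
\item[(H)] $\vt^2-U-\la\Pi$, where $\Pi=x^\kappa$.
\end{itemize}
Kind (M) is $\M(p,d)$ after rescaling. By \eqref{eq:GM},
\begin{equation}\label{eq:U}
U=p_0^2+\beta(\phi-\kappa)+\phi b-2\vt b,\qquad b=\sum_s\frac{d_s\,x}{x-s}.
\end{equation}
For (M) and (H) we have $\phi=\kappa$. For (G) the value $U(\infty)=(p_0+r)^2$ gives $\beta=2rp_0+r^2-(\kappa+1)(d+r^2)$. All $d_s$ are non-negative. When poles merge in a limit, their multiplicities add and the monodromy stays trivial.

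\subsection{The case $\Pi=x^\kappa$}
\begin{lemma}\label{lem:H}
If $\kappa$ is transcendental, then all poles of an operator of kind {\rm (H)} have $d_s=1$.
\end{lemma}
\begin{proof}
Let the degree be $d>0$. An eigenvector of the monodromy for $\la=0$ has the form $x^{p_0}R(x)$, after a choice of the sign of $p_0$, with $R$ rational of some degree $m$ and $R(0)\neq0,\infty$. By \eqref{eq:U}, $m(2p_0+m)=\kappa d$. So $m\neq0$ and $2p_0\notin\Z$. Hence there are exactly two eigenvectors, with $m=\pm M$, $M>0$. By \eqref{eq:dd} the corresponding Darboux transformations have degrees $d\pm M$.

Lower the degree repeatedly. The number $M$ does not change, and we end with degree zero. The last potential is a constant, and it has a solution $x^{-\kappa/2}/\psi$ whose exponents at $0$ and $\infty$ differ by $M$. So the constant is $M^2/4$, and after rescaling $x$ this solution is $\psi_0=x^{-M/2}(1+x^M)$.

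The way back starts from $\psi_0$, and all later steps are unique. The functions
$$
\psi_j=x^{j\kappa-M/2}(1+\rho_jx^M),\qquad\rho_j=\prod_{i=1}^j\frac{i\kappa-M}{i\kappa+M},
$$
form, up to scalars, a Jordan chain of $x^{-\kappa}(\vt^2-M^2/4)$. By Crum's formula they define a sequence of Darboux transformations. After $n$ steps $d_s$ is the order at $s$ of $\det(\vt^i\psi_j)_{0\leq i,j<n}$. Up to a power of $x$ this determinant is
$$
\sum_{J\subset\{0,\dots,n-1\}}x^{M|J|}\prod_{j\in J}\rho_j\prod_{i<j}\big((j-i)\kappa+M(1_J(j)-1_J(i))\big).
$$
Regard it as a polynomial in $x^M$ over $\Q(\kappa)$, and let $\kappa\to0$. The term with $|J|=a$ has order $\binom a2+\binom{n-a}2$. The sign of its leading coefficient is $(-1)^{a(n-1)-\binom a2}$, so these terms do not cancel. The order is a strictly convex function of $a$. By the Newton polygon there are $n$ distinct non-zero roots. So the degree is $nM$, this sequence is the way back, and all $d_s$ at poles equal $1$.
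\end{proof}

\subsection{Large momentum}
Near a point where $\Pi\neq0$, the Liouville transformation $d\zeta=\sqrt\Pi\,dx/x$ brings an operator to the form $\pd_\zeta^2-u-\la$. By \eqref{eq:GM} the polar part of $u$ is $\sum2d_i/(\zeta-\zeta_i)^2$.

Let $R_j[u]=u^j+\dots$ be the Gelfand--Dickey polynomials, which are the conserved densities of the KdV hierarchy. A Darboux transformation changes them by total derivatives, and a pole can be removed by local Darboux transformations \cite{DG86}. Hence
\begin{equation}\label{eq:R}
\Res_{\zeta_i}R_j[u]=0\quad\text{for all }j.\qquad\text{In particular, }\Res_{\zeta_i}u^2=0.
\end{equation}

Below we fix $k,r,d$ and let $p\to\infty$ along a sequence or a holomorphic family.

\begin{lemma}\label{lem:large}
For kind {\rm (M)} all poles tend to $\infty$. For kind {\rm (G)} the only possible limits of poles are $1$ and $s_*=\kappa/(\kappa+1)$.
\end{lemma}
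\begin{proof}
Suppose a pole has another limit. If this limit is $0$ or $\infty$, rescale $x$ by the pole. In a small disc around the limit point, a multiple of $\Pi$ then converges to a function without zeros and critical points. By \eqref{eq:U} and the maximum principle, the regular part of $u$ is $\mathcal V=p_0^2(1/\Pi+o(1))$. The sum of the residues of $u^2$ in the disc is $4\sum d_i\mathcal V'(\zeta_i)$. It is non-zero for large $p$, contrary to \eqref{eq:R}.
\end{proof}

\begin{lemma}\label{lem:one}
For kind {\rm (G)} with $r\in\Z$ and $p$ large, there is no pole at $x=1$.
\end{lemma}
\begin{proof}
We may assume $r\geq0$. By Lemma \ref{lem:sector} we have operators for all $r'=0,\frac12,\dots,r$. Put $x=e^{y/p}$ and pass to a subsequence. By \eqref{eq:U} they converge to operators $\pd_y^2-V_{r'}-\la y$, where
$$
V_{r'}=1+(2r'+b_{r'})/y-2b_{r'}',\qquad b_{r'}=\sum d_s/(y-y_s),
$$
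and the sum is over the poles which stay finite. The solutions $x^{\pm p_0}\prod(x-s)^{\mu_s}$ have boundedly many factors and bounded exponents. So their logarithmic derivatives converge to those of solutions $\psi_\pm=e^{\pm y}\prod(y-y_s)^{\mu_s}$. Consecutive limits are related by the Darboux transformation with respect to $\psi_+$.

For $r'=0$ we have $V_0=1+3d_*y^{-2}+\dots$ at infinity, where $d_*=\sum d_s$. The rational function $w=\psi_+\psi_-$ satisfies $w'''=4V_0w'+2V_0'w$. So it is proportional to $1-\frac32d_*y^{-2}+\dots$. Triviality of the monodromy along a large circle, to first order in $\la$, gives $\oint yw\,dy=0$. Hence $d_*=0$ and $V_0=1$.

We claim that for each $r'$ the solution $\psi_+$ is positive on $y<0$, up to a constant factor, and behaves at $0$ as $|y|^{-m}$ with $m=0$ for $r'\in\Z$ and $m=\frac12$ otherwise. This is clear for $r'=0$. The next operator has the solution $\varphi=|y|^{-1/2}/\psi_+$. Its solution decaying at $-\infty$ is $\varphi\int_{-\infty}^y\varphi^{-2}dy$, which has the claimed properties.

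Thus $V_r$ has multiplicity zero at $y=0$. Multiplicities add in the limit, so $d_1=0$.
\end{proof}

\begin{lemma}\label{lem:star}
There is no holomorphic family of kind {\rm (G)} over a punctured disc, with $p$ and all poles meromorphic in the parameter and $p\to\infty$, in which $s_*$ is a pole with $d_{s_*}>1$.
\end{lemma}
\begin{proof}
The idea is to make the potential even by KdV flows. Let $\varpi$ be the parameter, which we replace by its roots when needed. We use the non-archimedean absolute value on $\C((\varpi))$ and its extensions.

\emph{Step 1. The setting.} Put $\hbar=1/p_0$. Near $s_*$ we have
$$
v:=\hbar^2u=\mathcal V(\zeta)+\hbar^2\sum_i\frac{2d_i}{(\zeta-\zeta_i)^2},\qquad\mathcal V=1/\Pi+O(\hbar)\in\C[[\zeta,\varpi]],
$$
where the sum is over the poles tending to $s_*$. At $s_*$ we have $\vt\Pi=0$, $\vt^2\Pi\neq0$ and $\vt^3\Pi=(2\kappa+1)\vt^2\Pi\neq0$. Shift $\la$, and move the origin of $\zeta$ from $s_*$ by $O(\hbar)$. Then we may assume that $\mathcal V=v_2\zeta^2+v_3\zeta^3+\dots$ with units $v_2,v_3$. The pole $s_*$ has $|\zeta|\leq|\hbar|$.

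Sum the identity $\Res v^2=0$ over the poles with $|\zeta_j-\zeta_i|<|\zeta_i|$. This gives $|\zeta_i|\leq|\hbar|^2|\zeta_i|^{-3}$. So $|\zeta_i|\leq|\hbar|^{1/2}$ for all $i$.

\emph{Step 2. The flows.} Write $R_j[v]$ for $\hbar^{2j}R_j[u]$. It is a differential polynomial in $v$, congruent to $v^j$ modulo $\hbar^2$. Let $\pd_jv=R_{j+1}[v]'$, $j\geq0$, be the commuting KdV flows. For $\tau_j\in\C[[\varpi]]$ with $|\tau_0|\leq|\hbar|$ put
$$\tilde v=\exp\Big(\sum_j\tau_j\pd_j\Big)v.$$
This series converges to an analytic function on the connected domain
$$
\mathcal R=\{|\zeta|<1,\ |\zeta\pm\zeta_i|>|\hbar|^{2/3}\text{ for all }i\}.
$$
Indeed, let $\rho\leq|\zeta|$ be the distance from $\zeta$ to the poles, and let $K=\max(|\zeta|^2,|\hbar/\rho|^2)<1$. Then $|v^{(n)}(\zeta)|\leq K\rho^{-n}$. By homogeneity, applying $\pd_j$ multiplies the resulting bound for a differential monomial by at most $K^j/\rho$. By Step 1, $K/\rho<1$ on $\mathcal R$. Also $|\tau_0|/\rho<1$.

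\emph{Step 3. Choice of the times.} On the annulus $|\hbar|^{1/2}<|\zeta|<1$ we have $\tilde v\in\C((\zeta))[[\varpi]]$. By \eqref{eq:R} and the conservation laws, $\Res R_j[\tilde v]=0$ there.

First take $\tau_0=0$ and work modulo $\hbar^2$. The coefficient of $\zeta^{2j+1}$ in $\tilde v$ is $(2j+2)v_2^{j+1}\tau_j$ plus terms not involving $\tau_j,\tau_{j+1},\dots$. So we can make $\tilde v$ even modulo $\hbar^2$, and then $\tau_1=-v_3/(4v_2^2)$ is a unit.

Suppose now that the odd part of $\tilde v$ is $\varpi^no(\zeta)$ modulo $\varpi^{n+1}$. Let $\tilde v_0$ be $\tilde v$ modulo $\varpi$, an even series of order two. Since $R_{j+1}$ of an even series is even, we get $\Res(o\,\tilde v_0^j)=0$ for all $j\geq0$. So $o$ has no pole. It is therefore a formal combination of the series $(\tilde v_0^{j+1})'$, and we remove it by changing the $\tau_j$ by multiples of $\varpi^n$. In the limit $\tilde v$ is even on the annulus, hence on $\mathcal R$.

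\emph{Step 4. Rescaling.} Choose $\delta$ such that $|\delta|$ is the largest of $|\hbar|^{2/3}$ and those $|\zeta_i|$ which are less than $|\hbar|^{1/2}$. Put $\zeta=\delta y$. As $\varpi\to0$, the function $(\delta/\hbar)^2v$ tends to a $\la$-monodromy free potential $u_*(y)=\sum2d_i/(y-y_i)^2$, which has multiplicity greater than one at $y=0$.

In the variable $y$, the $j$-th time becomes $\tau_j\hbar^{2j}\delta^{-2j-1}$. It tends to zero for $j\neq1$. For $j=1$ its limit $c$ is non-zero exactly when $|\delta|=|\hbar|^{2/3}$. Expand on the annulus $|\delta|<|\zeta|<|\hbar|^{1/2}$ and reduce modulo $\varpi$. We find that the KdV flow for time $c$ takes $u_*$ to an even function.

By \cite{DG86, AM78}, $u_*=-2(\ln\theta_m(y+t_1,t_2,\dots,t_m))''$, where $\theta_m$ is an Adler--Moser polynomial and the times $t_j$ are determined by $u_*$. The KdV flow shifts $t_2$, and $y\mapsto-y$ changes the signs of all $t_j$. Hence $t_2$ is a non-zero multiple of $c$, and the other times vanish. If $c=0$, the only pole of $u_*$ is $0$, contrary to the choice of $\delta$. If $c\neq0$, then $\theta_m$ is a rescaled Yablonskii--Vorob'ev polynomial. These polyn}omials have simple roots \cite{FOU00}, which is again a contradiction.
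\end{proof}

\subsection{Distinctness of poles}
\begin{theorem}\label{thm:generic}
Let $k>-2$, let $k$ and $l$ be algebraically independent over $\Q$, and let $r\in\Z$. Then every operator in $\M(p,d)$ has the form \eqref{eq:BLZ}, and every operator in $\G(p,r,d)$ has the form \eqref{eq:Gaudin}. Thus, under \eqref{eq:par}, the operators \eqref{eq:BLZ} are in bijection with the operators \eqref{eq:Gaudin} with the given $r$, and the $Q$-functions are related as in Theorem \ref{thm:Q}.
\end{theorem}
\begin{proof}
Suppose an operator has a pole $s$ with $d_s>1$, or is of kind (G) and has the pole $s=1$. Fix $k,r$ and all multiplicities. By \eqref{eq:U} and the Frobenius method, such operators form an algebraic variety over $\Q(k)$, whose coordinates are $p$ and the poles. It has a point with $p$ transcendental over $\Q(k)$. So it contains a curve on which $p$ is not constant. We view $s$ as a function on the smooth complete model of this curve.

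If $s$ is not constant, take a zero of $s$. By Lemma \ref{lem:large}, $p$ is finite there. Rescale $x$ by $s$ and pass to the limit. By \eqref{eq:U} we get an operator of kind (H) with $d_1>1$, contrary to Lemma \ref{lem:H}.

If $s$ is constant, take a pole of $p$. By Lemma \ref{lem:large} the operator is of kind (G), and $s$ is $1$ or $s_*$. These cases are excluded by Lemmas \ref{lem:one} and \ref{lem:star}.
\end{proof}

\end{document}
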